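\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{conjecture}{Conjecture}
\newtheorem{corollary}{Corollary}

\newcommand{\RNA}{\mathsf{RNA}}
\newcommand{\CG}{\mathsf{CG}}
\newcommand{\Enc}{\mathsf{Enc}}
\newcommand{\Ck}{\mathcal{C}_k}
\newcommand{\nA}{\mathtt{A}}
\newcommand{\nC}{\mathtt{C}}
\newcommand{\nG}{\mathtt{G}}
\newcommand{\nU}{\mathtt{U}}
\newcommand{\er}{\rightsquigarrow}

\begin{document}
\title{A Short Proof of the Hardness of RNA Folding\\ with Four Symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
RNA folding asks how many non-crossing pairs $\{\nA,\nU\}$ and $\{\nC,\nG\}$ can be formed in a string over these four letters. Chang (CPM 2016), building on Abboud, Backurs, and Vassilevska Williams (FOCS 2015), reduced $3k$-clique on $n$ vertices to RNA folding on a string of length $O(n^{k+1}\log n)$. We give a short, self-contained proof of this theorem, and our string has length only $O(n^{k+1})$.

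The idea is to ask only whether \emph{every} $\nU$ and \emph{every} $\nG$ can be matched. For this question a large alphabet can be simulated directly by four letters, and the correctness of the reduction comes down to cancelling and counting letters. No weights, alignment gadgets, or exchange arguments are needed.
\end{abstract}

\section{Introduction}

An \emph{RNA sequence} is a string over the nucleotides $\nA,\nC,\nG,\nU$. A \emph{folding} joins some of its letters into disjoint, non-crossing pairs, each of type $\{\nA,\nU\}$ or $\{\nC,\nG\}$, and the \emph{RNA folding} problem is to find a folding with as many pairs as possible. It is the basic combinatorial model for predicting RNA secondary structure.

Dynamic programming solves the problem in $O(n^3)$ time~\cite{NJ80}. Bringmann, Grandoni, Saha, and Vassilevska Williams~\cite{BGSV16} gave the first truly subcubic algorithm. The best bound we know of is $n^{(3+\omega)/2+o(1)}$, where $\omega$ is the exponent of matrix multiplication. It comes from the monotone min-plus product of Chi, Duan, Xie, and Zhang~\cite{CDXZ22}, recently derandomized by Jin, Park, Saha, and Xu~\cite{JPSX26}. All of these subcubic algorithms rely on fast matrix multiplication.

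\subsection{Conditional Lower Bounds}

The evidence that matrix multiplication is needed comes from clique detection. Ne\v{s}et\v{r}il and Poljak~\cite{NP85} find a $3k$-clique in $n^{\omega k+o(1)}$ time by searching for a triangle among the $k$-cliques. The following conjecture says that this exponent is essentially the right one.

\begin{conjecture}[$k$-clique Conjecture]\label{conj}
For every $\delta>0$ there are arbitrarily large $k$ for which $3k$-clique on $n$-vertex graphs has no $O(n^{(\omega-\delta)k})$-time algorithm.
\end{conjecture}

Abboud, Backurs, and Vassilevska Williams~\cite{ABV15} reduced clique detection to a version of RNA folding with 36 symbols. Chang~\cite{Chang16} then brought the alphabet down to the four nucleotides. Here and below, $k\ge1$ is a constant and time bounds $T$ are nondecreasing.

\begin{theorem}[\cite{Chang16}]\label{thm:chang}
A $T(n)$-time algorithm for RNA folding over $\{\nA,\nC,\nG,\nU\}$ yields a $T\big(O(n^{k+1}\log n)\big)$-time algorithm for $3k$-clique on $n$-vertex graphs.
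\end{theorem}

Thus an $O(n^{\omega-\delta})$-time folding algorithm would refute Conjecture~\ref{conj}, and a truly subcubic combinatorial one would give a polynomial speedup for combinatorial clique detection.

Chang's proof tests pairs of cliques by two nested applications of the alignment gadget of Bringmann and K\"unnemann~\cite{BK15}. It then surrounds these tests with runs of equal letters at four scales of length, and determines the shape of an optimal folding through a long sequence of exchange arguments and case analyses. We know of no simpler published proof for four symbols. The later reductions for compressed strings~\cite{ABBK17} and dynamic strings~\cite{HNS25} work with weighted foldings over larger alphabets.

\subsection{Our Contribution}

We prove the following strengthening of Theorem~\ref{thm:chang} from first principles.

\begin{theorem}\label{thm:main}
Given an $n$-vertex graph $G$, one can construct in $O(n^{k+1})$ time a string $S_G$ over $\{\nA,\nC,\nG,\nU\}$, of length $O(n^{k+1})$, such that $G$ has a $3k$-clique if and only if some folding of $S_G$ matches every $\nU$ and every $\nG$. Consequently, a $T(n)$-time algorithm for RNA folding over these four symbols yields an algorithm for $3k$-clique that runs in time $T\big(O(n^{k+1})\big)+O(n^{k+1})$.
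\end{theorem}

The additive term is the time to write down the string, which Theorem~\ref{thm:chang} leaves implicit.

As in~\cite{ABV15,Chang16}, the string lists all $k$-cliques three times, and a folding selects one clique from each list. The difference is that we never compare the sizes of two foldings. We ask only whether one letter of each complementary type can be matched in all its occurrences. This makes both difficulties of the earlier proof disappear.

\begin{itemize}
\item \emph{The alphabet.} If a string has equally many $\nC$'s and $\nG$'s, then matching every $\nG$ also matches every $\nC$. Read these two letters as the up and down steps of a walk. An $\nA$ can then be paired only with a $\nU$ at the same height, so each height serves as a separate letter. We can afford three letters for every vertex of the graph.
\item \emph{The selection.} A block $X\,\#\,X^{-1}$ cancels completely once its marker $\#$ is skipped. We follow a list of such blocks by a single letter complementary to $\#$. That letter must be paired with one marker, and the pair cuts one $X$ off from its inverse.
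\end{itemize}

Several ingredients come from the study of free groups. The correspondence between foldings and cancellation in a free group is known; see Riley~\cite{Riley16}. The strings that we call saturable represent the \emph{quasipositive} elements, that is, the products of conjugates of generators. Their recognition was studied by Orevkov~\cite{Orevkov04} and by Bell and Gitik~\cite{BG18}, and a closely related matching condition goes back to Blank~\cite{Blank67}. Our height encoding is the classical embedding $x\mapsto b^x a b^{-x}$ of a free group of large rank into the free group of rank two. The contribution here is to combine these notions into a reduction from clique. We use no theorem of group theory.

\paragraph{Parsing and Dyck Edit Distance.}
Section~\ref{sec:cons} records two consequences. Recognition is clique-hard for a context-free grammar with one nonterminal and four terminals, and the logarithmic factor can be removed from Chang's bound for Dyck edit distance.

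\section{Preliminaries}\label{sec:prelim}

An alphabet consists of a set $\Sigma$ of \emph{unprimed} letters and a disjoint set $\Sigma'=\{x' \mid x\in\Sigma\}$ of \emph{primed} letters. The letters $x$ and $x'$ are \emph{complementary}. We write $a,a',b,b'$ for $\nA,\nU,\nC,\nG$, respectively, and $\epsilon$ for the empty string. The \emph{inverse} $X^{-1}$ of a string $X$ is obtained by reversing $X$ and complementing each letter. For an integer $r$, the string $b^r$ consists of $r$ copies of $b$ if $r\ge0$, and of $-r$ copies of $b'$ otherwise.

\paragraph{Saturating Foldings.}
A \emph{folding} of a string $S$ is a set of disjoint pairs of positions such that each pair holds complementary letters, in either order, and no two pairs $(i,j)$ and $(p,q)$ satisfy $i<p<j<q$. In particular, if two letters are paired, then a letter between them can be paired only with another letter between them. The largest size of a folding is denoted $\RNA(S)$.

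A folding is \emph{saturating} if it matches every primed letter, and $S$ is \emph{saturable} if it has such a folding. Each pair contains exactly one primed letter, so $S$ is saturable if and only if $\RNA(S)$ equals the number of primed letters of $S$.

\paragraph{Erasures.}
Write $X\er Y$ if $Y$ can be reached from $X$ by zero or more steps of the following kinds.
\begin{description}
\item[(E1)] Erase an unprimed letter.
\item[(E2)] Erase two adjacent complementary letters.
\end{description}
These steps can be carried out inside any longer string. Repeating (E2) gives $XX^{-1}\er\epsilon$, $X^{-1}X\er\epsilon$, and $b^rb^s\er b^{r+s}$. The next lemma is standard.

\begin{lemma}\label{lem:erase}
A string $S$ is saturable if and only if $S\er\epsilon$.
\end{lemma}
\begin{proof}
If $S\er\epsilon$, pair the letters that are erased together. This matches every primed letter. The pairs do not cross, because two letters are erased together only after everything between them is gone.

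Conversely, take a saturating folding of a nonempty string. If some letter is unmatched, then it is unprimed, and we erase it by (E1). Otherwise a pair $(i,j)$ minimizing $j-i$ has $j=i+1$, and we erase it by (E2). The remaining pairs saturate the shorter string, so we are done by induction.
\end{proof}

\section{From Cliques to RNA Folding}\label{sec:reduction}

This section proves Theorem~\ref{thm:main}. Section~\ref{ss:enc} encodes an arbitrary alphabet by four symbols, Section~\ref{ss:seq} defines $S_G$, and Section~\ref{ss:correct} shows that $S_G$ is saturable exactly when $G$ has a $3k$-clique.

\subsection{Simulating Many Symbols with Four}\label{ss:enc}

Let $\Sigma=\{1,\dots,d\}$, and give both $x$ and $x'$ the \emph{height} $x$. Consider a string $W=w_1\cdots w_m$ over $\Sigma\cup\Sigma'$. Let $h_i$ be the height of $w_i$, and put $h_0=h_{m+1}=0$. Let $c_i=a$ if $w_i$ is unprimed, and $c_i=a'$ if it is primed. Define
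\[
\Enc(W)=b^{h_1-h_0}\,c_1\,b^{h_2-h_1}\,c_2\cdots c_m\,b^{h_{m+1}-h_m}.
\]
For example, $\Enc(1\,3\,3'\,2')=b\,a\,bb\,a\,a'\,b'\,a'\,b'b'$.

\begin{lemma}\label{lem:enc}
$W$ is saturable if and only if $\Enc(W)$ is saturable.
\end{lemma}
\begin{proof}
For the forward direction, we show that $\Enc(W)\er\Enc(Z)$ whenever a single step turns $W$ into $Z$. This suffices by Lemma~\ref{lem:erase}, since $\Enc(\epsilon)=\epsilon$. If the step erases an unprimed $w_i$, we erase $c_i=a$. If it erases $w_iw_{i+1}$, then $h_i=h_{i+1}$, so $c_i$ and $c_{i+1}$ are adjacent and complementary, and we erase them. In both cases two runs $b^r$ and $b^s$ become adjacent, and applying $b^rb^s\er b^{r+s}$ gives $\Enc(Z)$.

For the converse, fix a saturating folding of $\Enc(W)$. The exponents sum to zero, so $b$ and $b'$ occur equally often. Every $b'$ is matched, and hence so is every $b$. Suppose that $c_i$ is paired with $c_j$, where $i<j$. The letters $b$ and $b'$ between them are then all matched among themselves, so the exponents between them sum to zero. That sum is $h_j-h_i$. Thus $w_i$ and $w_j$ have the same height, and exactly one of them is primed, so they are complementary. These pairs $(i,j)$ form a saturating folding of $W$.
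\end{proof}

\subsection{The RNA Sequence $S_G$}\label{ss:seq}

Let $G$ be a simple graph on $V=\{1,\dots,n\}$, and let $\Ck$ be its set of $k$-cliques. For $t\in\Ck$, let $N(t)$ be the set of vertices adjacent to all vertices of $t$; it is disjoint from $t$. Then $G$ has a $3k$-clique if and only if there are $t_1,t_2,t_3\in\Ck$ with
\begin{equation}\label{eq:triangle}
t_2\subseteq N(t_1),\qquad t_3\subseteq N(t_2),\qquad t_1\subseteq N(t_3).
\end{equation}

From now on the index $i$ ranges over $\{1,2,3\}$, and $i+1$ means $1$ when $i=3$. We use $d=3n+3$ unprimed letters: three copies $v^{(i)}=(i-1)n+v$ of each vertex $v$, and three \emph{markers} $\#_i=3n+i$. For $X\subseteq V$, let $[X]_i$ be the string that lists the letters $v^{(i)}$, $v\in X$, in increasing order. Define the \emph{clique gadgets}, \emph{blocks}, and \emph{lists} by
\begin{align*}
\CG_i(t)&=[t]_i^{-1}\;[N(t)]_{i+1},\\
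B_i(t)&=\CG_i(t)\;\#_i\;\CG_i(t)^{-1},\\
L_i&=\Big(\underset{t\in\Ck}{\bigcirc}B_i(t)\Big)\;[V]_{i+1}\;\#_i',
\end{align*}
where $\bigcirc$ denotes concatenation in any order. Finally, set
\[
W_G=L_1L_2L_3\qquad\text{and}\qquad S_G=\Enc(W_G).
\]
Informally, $\CG_i(t)$ demands the vertices of $t$ in copy $i$, and supplies their common neighbors in copy $i+1$.

\begin{lemma}\label{lem:size}
The string $S_G$ has length $O(n^{k+1})$ and can be constructed in $O(n^{k+1})$ time.
\end{lemma}
\begin{proof}
The string $W_G$ is a concatenation of $15|\Ck|+6$ pieces, each of which is a single letter, a string $[X]_i$, or the inverse of such a string. The heights along a piece are strictly monotone. A piece therefore contributes to $S_G$ at most $d$ letters $a,a'$, at most $d$ letters $b,b'$ between them, and a preceding run of at most $d$ letters $b,b'$. The final run also has length at most $d$. Hence $|S_G|\le 3d\,(15|\Ck|+7)=O(n^{k+1})$. To construct $S_G$, enumerate the $k$-subsets $t$ of $V$, and spend $O(n)$ time on each to test whether it is a clique, compute $N(t)$, and write its pieces.
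\end{proof}

\subsection{Saturating Foldings of $S_G$}\label{ss:correct}

By Lemma~\ref{lem:enc}, we may work with $W_G$ in place of $S_G$.

\begin{lemma}\label{lem:complete}
If $G$ has a $3k$-clique, then $W_G$ is saturable.
\end{lemma}
\begin{proof}
Let $t_1,t_2,t_3$ satisfy~\eqref{eq:triangle}. Any block can be erased completely, by erasing its marker and then cancelling the gadget against its inverse. Doing this to all blocks of $L_i$ except $B_i(t_i)$ gives
\begin{align*}
L_i&\er \CG_i(t_i)\;\#_i\;[N(t_i)]_{i+1}^{-1}\;[t_i]_i\;[V]_{i+1}\;\#_i'\\
&\er \CG_i(t_i)\;\#_i\;[N(t_i)]_{i+1}^{-1}\;[N(t_i)]_{i+1}\;\#_i' &&\text{by (E1)}\\
&\er \CG_i(t_i) &&\text{by (E2).}
\end{align*}
Therefore
\begin{align*}
W_G&\er [t_1]_1^{-1}\;[N(t_1)]_2\;[t_2]_2^{-1}\;[N(t_2)]_3\;[t_3]_3^{-1}\;[N(t_3)]_1\\
&\er [t_1]_1^{-1}\;[t_2]_2\;[t_2]_2^{-1}\;[t_3]_3\;[t_3]_3^{-1}\;[t_1]_1 &&\text{by \eqref{eq:triangle} and (E1)}\\
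&\er\epsilon &&\text{by (E2),}
\end{align*}
and Lemma~\ref{lem:erase} applies.
\end{proof}

\begin{lemma}\label{lem:sound}
If $W_G$ is saturable, then $G$ has a $3k$-clique.
\end{lemma}
\begin{proof}
Fix a saturating folding. The last letter $\#_i'$ of $L_i$ is paired with the marker of some block $B_i(t_i)$. For each $i$, remove these two letters and everything between them, and call the remaining string $R$. No pair joins a removed letter to a remaining one, so $R$ is saturable. In particular, each unprimed letter $x$ occurs in $R$ at least as often as $x'$.

The string $R$ consists of the three gadgets $\CG_1(t_1),\CG_2(t_2),\CG_3(t_3)$ and some whole blocks. Let $v\in t_{i+1}$ and $x=v^{(i+1)}$. A whole block contains $x$ and $x'$ equally often, and $\CG_{i+1}(t_{i+1})$ contains $x'$. So $x$ must occur in one of the three gadgets. In these gadgets, unprimed letters of copy $i+1$ occur only in $[N(t_i)]_{i+1}$, and hence $v\in N(t_i)$. This proves~\eqref{eq:triangle}.
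\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Construct $S_G$ as in Lemma~\ref{lem:size}. By Lemmas~\ref{lem:enc}, \ref{lem:complete}, and~\ref{lem:sound}, the graph has a $3k$-clique if and only if $S_G$ is saturable. We decide this by computing $\RNA(S_G)$ and comparing it with the number of letters $a'=\nU$ and $b'=\nG$ in $S_G$.
\end{proof}

\section{Hardness of Parsing and Dyck Edit Distance}\label{sec:cons}

\paragraph{Parsing.}
The clique-hard grammar of~\cite{ABV15} has 13 nonterminals, 13 terminals, and 38 rules. Theorem~\ref{thm:main} gives the same hardness for the grammar
\[
\Gamma:\qquad \mathbf{S}\to \mathbf{SS}\mid a\mathbf{S}a'\mid a'\mathbf{S}a\mid b\mathbf{S}b'\mid b'\mathbf{S}b\mid a\mid b\mid\epsilon .
\]

\begin{corollary}\label{cor:cfg}
If membership in the language of $\Gamma$ can be decided in $T(n)$ time, then $3k$-clique can be solved in time $T\big(O(n^{k+1})\big)+O(n^{k+1})$.
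\end{corollary}
\begin{proof}
It suffices to check that $\Gamma$ generates exactly the saturable strings over $\{a,a',b,b'\}$. Each rule preserves saturability. Conversely, consider the first letter $y$ of a nonempty string with a saturating folding. If $y$ is unmatched, the string is $yX$ with $y$ unprimed and $X$ saturable. Otherwise it is $yXy^{-1}Y$ with $X$ and $Y$ saturable. In both cases $\Gamma$ generates it, by induction on the length.
\end{proof}

\paragraph{Dyck Edit Distance.}
The \emph{Dyck edit distance} of a string of brackets is the least number of insertions, deletions, and substitutions that make it well balanced. Chang~\cite[proof of Theorem~3]{Chang16} maps an RNA sequence $S$, in linear time, to a string $D$ over five types of brackets such that $|D|\le 6|S|$ and the Dyck edit distance of $D$ is $|D|/2-2\,\RNA(S)$. Applying this map to $S_G$ gives the following corollary, which is the only place where we use a result of~\cite{Chang16}.

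\begin{corollary}
If Dyck edit distance over ten symbols can be computed in $T(n)$ time, then $3k$-clique can be solved in time $T\big(O(n^{k+1})\big)+O(n^{k+1})$.
\end{corollary}

\section{Conclusion}

Four-symbol RNA folding is clique-hard already when the task is to decide whether every $\nU$ and every $\nG$ can be matched, and this special case has a short hardness proof. Since the special case is context-free, Valiant's parser~\cite{Valiant75} solves it in $n^{\omega+o(1)}$ time. Under Conjecture~\ref{conj}, its exponent is therefore exactly $\omega$. It remains to be seen whether computing $\RNA(S)$ is harder than this. A lower bound above $n^{\omega}$ would have to use instances in which the number of unmatched primed letters matters.

\end{document}
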